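\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On Gaussian primes in sparse sets via the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N32 primary, 11P55 secondary}

\begin{abstract}
We give a short proof of Merikoski's theorem that, for some $\delta>0$, every set
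$B\subseteq[1,(1-\eta)X^{1/2}]$ of at least $X^{1/2-\delta}$ integers produces
$\gg_\eps X^{1/2-\eps}|B|$ primes $a^2+b^2\leq X$ with $b\in B$. We apply the circle
method in the variable $b$. On the minor arcs the Type I and Type II sums, with
arbitrary coefficients, both reduce to counting points of a plane lattice. The major
arcs are evaluated in terms of zeros of Hecke $L$-functions, by a formula which also
covers the case of a Siegel zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For each fixed $b\geq 1$ the polynomial $a^2+b^2$ is conjectured to take infinitely
many prime values, the case $b=1$ being Landau's problem. One measure of progress is
how thin a set $B$ can be if we are still to find primes $a^2+b^2$ with $b\in B$.

Friedlander and Iwaniec \cite{FI} treated the set of squares, and Heath-Brown and Li
\cite{HBL} the squares of primes. For sets with no special structure, Fouvry and
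Iwaniec \cite{FoI} reached the density $(\log X)^{-C}$. Merikoski \cite[Theorems 1.1
and 1.2]{Mer} improved this to a negative power of $X$ in the following two theorems.

\begin{theorem}\label{qual}
For a computable absolute constant $\delta>0$, every $B\subseteq\ZZ$ that satisfies
$|B\cap[0,Y]|\gg Y^{1-\delta}$ for all large $Y$ gives infinitely many primes $a^2+b^2$
with $b\in B$.
\end{theorem}

\begin{theorem}\label{main}
For a computable absolute constant $\delta>0$ the following is true. Let
$0<\eta\leq 1/2$, let $X$ be large in terms of $\eta$, and let
$B\subseteq[1,(1-\eta)X^{1/2}]\cap\ZZ$ have at least $X^{1/2-\delta}$ elements. Then for
every $\eps>0$
\[
\sum_{p=a^2+b^2\leq X}\mathbf{1}_B(b)\gg_\eps X^{1/2-\eps}|B|.
\]
\end{theorem}

In \cite{Mer} the elements of $B$ are also required to be at least $\eta X^{1/2}$. The
proof given there is the only earlier one that we know of, and our purpose is to give a
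much simpler one. We prove a statement in which $B$ does not appear.

\begin{theorem}\label{almostall}
For a computable absolute constant $\delta>0$ the following is true. Let
$0<\eta\leq 1/2$ and let $X$ be large in terms of $\eta$. Then, with at most
$X^{1/2-2\delta}$ exceptions, the integers $1\leq b\leq(1-\eta)X^{1/2}$ satisfy
\[
|\{a\geq 1:\ a^2+b^2\leq X,\ a^2+b^2\text{ prime}\}|\gg_\eps X^{1/2-\eps}
\qquad\text{for every }\eps>0.
\]
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{qual} and \ref{main} from Theorem \ref{almostall}]
If $|B|\geq X^{1/2-\delta}$, then at most half of the elements of $B$ are exceptions. A
prime has at most two representations $a^2+b^2$ with $a,b\geq1$, so Theorem \ref{main}
follows whether we count primes or representations. A set $B$ as in Theorem \ref{qual}
has $\gg X^{1/2-\delta/2}$ elements in $[1,X^{1/2}/2]$, so we may apply Theorem
\ref{main} with $\eta=1/2$ and let $X\to\infty$.
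\end{proof}

\begin{remark}
Beyond textbook material we quote a zero-free region, Siegel's bound and a log-free zero
density estimate (Lemma \ref{zeroinputs}), and an elementary power sum inequality (Lemma
\ref{powersum}). The first three are also used without proof in \cite{Mer}. No result
proved in \cite{Mer} is used here. Siegel's bound makes the implied constant and the
threshold for $X$ ineffective, but it plays no part in the choice of $\delta$.
\end{remark}

\begin{remark}
The paper \cite{Mer} also contains asymptotic formulas in the explicit range
$\delta<1/10$. We do not reprove those. Our counterpart, Theorem \ref{explicit}, saves a
power of $X$, but only a small one.
\end{remark}

\subsection{Overview of the proof}
Let $Y=X^{1/2}$ and let $R(b)$ be a weighted count of the Gaussian primes $z$ with
$|z|\leq Y$ and $\Re z=b$. Its Fourier series is essentially
\[
S(\theta)=\sum_{|z|\leq Y}\Lambda(z)e(\theta\Re z),\qquad\text{and trivially}\qquad
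\int_0^1|S(\theta)|^2\,d\theta\ll Y^{3+\eps}.
\]
Let $Q$ be a small power of $Y$, and let the minor arcs $\m$ consist of the $\theta$ for
which no $q\leq Q$ satisfies $\|q\theta\|\leq Q/Y$. The main step is to save a factor $Q$
when the integral is restricted to $\m$.

Consider a Type II sum $\sum\alpha_w\beta_z e(\theta\Re wz)$ with $|w|\asymp M$ and
$|z|\leq Y/M$. After duality, Cauchy--Schwarz and Poisson summation in $z$, two pairs
$(\theta_1,w_1)$ and $(\theta_2,w_2)$ interact only if $\theta_1w_1-\theta_2w_2$ lies
within $M/Y$ of a Gaussian integer. Eliminating $\theta_2$ gives
\[
\|\theta_1\Delta\|\ll M^2/Y,\qquad \Delta=\Im(\overline{w_2}w_1)\ll M^2 .
\]
For $\theta_1\in\m$ few integers $\Delta$ have this property, and this is the whole source
of the saving. The same count, applied to the two coordinates of $w$, bounds the Type I
sums.

Applying Cauchy--Schwarz in the long variable, and the resulting determinant $\Delta$, go
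back to \cite{FI} and are also used in \cite{Mer}. The difference is that we remove the
major arcs first. In \cite{Mer} the expanded square has a main term, which has to be
cancelled by the oscillation of the M\"obius function. That requires an approximation to
the M\"obius function built from exceptional characters, and Type I estimates twisted by
those characters. A Siegel zero is handled there by a separate sieve argument. Our
Type II sums have no main term, and none of these steps is needed.

On the major arcs we work with the primes directly. We follow the plan of Montgomery and
Vaughan \cite{MV} for the exceptional set in Goldbach's problem, which rests on
Gallagher's work \cite{Gal} and which also motivated \cite{Mer}. As in \cite{Pintz} and
\cite{Mer}, we keep the zeros in the main term. Each zero $\beta+i\gamma$ contributes at
most $Y^{\beta-1}$ times the expected value of $R(b)$, so it suffices to know that
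$1-\sum Y^{\beta-1}\gg_\eps Y^{-\eps}$.

Section \ref{lemmas} collects the lemmas and Section \ref{setup} states the formula for
$R(b)$. The minor arc estimates occupy Sections \ref{typeIsec} and \ref{typeIIsec}. The
formula is proved in Section \ref{explicitsec}, and Theorem \ref{almostall} in Section
\ref{finalsec}.

\subsection{Notations and conventions}
\begin{itemize}
\item $e(t)=e^{2\pi it}$, and $\widehat{G}$ is the Fourier transform of $G$ on $\RR$ or on
$\CC=\RR^2$.
\item $\|u\|$ is the distance from $u\in\CC$ to $\ZZ[i]$. For real $u$ it is the distance
to $\ZZ$.
\item Sums over $v,w,z$ run over $\ZZ[i]$, and $|w|\sim M$ means $M\leq|w|<2M$.
\item $\Lambda(z)$ and $\mu(z)$ are the von Mangoldt and M\"obius functions of the ideal
$(z)$. Thus $\Lambda(z)=\log|\varpi|^2$ if $(z)$ is a power of the prime ideal $(\varpi)$.
\item $c_q(n)=\sum_{a\,(q),\,(a,q)=1}e(an/q)$ is Ramanujan's sum, $\tau$ is the divisor
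function, and $\chi_4$ is the non-trivial Dirichlet character modulo $4$.
\item $\chi$ is a primitive character of $(\ZZ[i]/\mathfrak{f})^\times$ for some ideal
$\mathfrak{f}\neq 0$, and $q_\chi$ is the least positive integer in $\mathfrak{f}$. We
allow $\chi=1$, for which $q_\chi=1$.
\item $\xi_k(z)=(z/|z|)^k$ and $\Phi(q)=|(\ZZ[i]/q\ZZ[i])^\times|$.
\item $\eps>0$ is arbitrarily small and may change from line to line. In the proofs,
implied constants may depend on $\eps$, and from Section \ref{setup} on also on $\eta$.
\end{itemize}

\section{Lemmas}\label{lemmas}
In this section $2\leq Q\leq Y$.

\subsection{Elementary estimates}
For $\theta\in\RR/\ZZ$ put
\[
H(\theta):=\min_{q\geq1}\max(q,\,Y\|q\theta\|),\qquad \m:=\{\theta:H(\theta)>Q\}.
\]

\begin{lemma}\label{lattice}
For $L\geq1$ let $n(\theta,L)$ be the number of integers $m$ with $0<|m|\leq L$ and
$\|m\theta\|\leq L/Y$. Then
\[
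n(\theta,L)\ll \frac{L}{H(\theta)}+\frac{L^2}{Y}.
\]
\end{lemma}

\begin{proof}
If $L<H(\theta)$ there are no such $m$, so let $L\geq H(\theta)$. The lattice
$\{(m,Y(m\theta-n)):m,n\in\ZZ\}$ has covolume $Y$. The length $\lambda$ of its shortest
non-zero vector satisfies $H(\theta)\leq\lambda\ll Y^{1/2}$, by the definition of $H$
(note that $H\leq Y$) and Minkowski's theorem. The lattice lies on parallel lines
$Y/\lambda$ apart, with spacing $\lambda$ on each line. So the number of its points in
$[-L,L]^2$ is
\[
\ll\Big(1+\frac L\lambda\Big)\Big(1+\frac{L\lambda}{Y}\Big)
\ll 1+\frac{L}{\lambda}+\frac{L^2}{Y}\ll\frac{L}{H(\theta)}+\frac{L^2}{Y}.\qedhere
\]
\end{proof}

The next inequality, a consequence of the positivity of Fej\'er's kernel, is
\cite[Theorem 4.2]{LMO}.

\begin{lemma}\label{powersum}
Let $y_1\neq0,y_2,\dots$ be complex numbers with $|y_n|\leq|y_1|$ and
$\sum_n|y_n|\leq L|y_1|$. Then $\Re\sum_ny_n^j\geq|y_1|^j/8$ for some integer
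$1\leq j\leq24L$.
\end{lemma}

\subsection{Zeros of Hecke $L$-functions}\label{zerosec}
If $\chi(i)i^k=1$, then $\chi\xi_k$ is a primitive Hecke character of $\QQ(i)$, with
$L$-function
\[
L(s,\chi\xi_k)=\frac14\sum_{z\neq0}\chi(z)\xi_k(z)|z|^{-2s}.
\]
We recall the standard consequences of the functional equation \cite[Chapter 5]{IK}. The
function is entire of order one, except for a simple pole at $s=1$ when $\chi\xi_k=1$. Its
trivial zeros are simple and lie among the points $-|k|/2-n$, $n\geq0$. Its non-trivial
zeros $\rho=\beta+i\gamma$ have $0<\beta<1$. Both the number of these with
$|\gamma-t|\leq1$ and the value $(L'/L)(-1/4+it,\chi\xi_k)$ are
$O(\log(q_\chi(2+|k|+|t|)))$.

Let $\Zs$ be the collection of triples $(\chi,k,\rho)$, counted with multiplicity, in which
$\chi(i)i^k=1$, $\rho$ is a non-trivial zero of $L(s,\chi\xi_k)$, and
\[
q_\chi\leq Q,\qquad|k|\leq Q^3,\qquad|\gamma|\leq Q^3.
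\]

\begin{lemma}\label{zeroinputs}
There are computable absolute constants $C_1,C_2\geq1$ with the following properties. Call
a member of $\Zs$ \emph{exceptional} if $(1-\beta)\log Q<1/C_1$.
\begin{enumerate}
\item[(i)] An exceptional member has $k=0$, $\chi$ quadratic and $\rho$ real.
\item[(ii)] An exceptional member has $1-\beta\gg_\eps Q^{-\eps}$.
\item[(iii)] For $0\leq\sigma\leq1$, at most $C_2Q^{C_2(1-\sigma)}$ members of $\Zs$ have
$\beta>\sigma$.
\end{enumerate}
\end{lemma}

Part (i) is the classical zero-free region (\cite[Theorem 5.35]{IK}, \cite[Section
16]{FI}), together with the fact that $\zeta_{\QQ(i)}$ has no zeros in $(0,1)$. Part (ii)
is Siegel's theorem over $\QQ(i)$ (\cite{Fog}, see also \cite[Section 16]{FI}). Part (iii)
is the case $n=1$, $F=\QQ(i)$ of \cite[Theorem 1.2]{TZ}, since our characters have analytic
conductor $O(Q^8)$.

These facts enter only through the next lemma. The first half of its proof is the argument
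of Lagarias, Montgomery and Odlyzko \cite{LMO} for the Deuring--Heilbronn phenomenon. We
include it because our characters may have infinite order.

\begin{lemma}\label{zerosum}
There is a computable absolute constant $C_0\geq10$ such that
\[
\kappa:=1-\sum_{(\chi,k,\rho)\in\Zs}Q^{C_0(\beta-1)}
\]
is positive and satisfies $\kappa\gg_\eps Q^{-\eps}$.
\end{lemma}

\begin{proof}
Attach to each member of $\Zs$ the number $x=(1-\beta)\log Q$. Suppose that
$(\chi_1,0,\beta_1)$ is exceptional, with attached number $x_1$. We first show that every
other member $(\chi,k,\beta+i\gamma)$ satisfies
\begin{equation}\label{repulsion}
e^{-C_3x}\leq C_3x_1,
\end{equation}
where $C_3\geq1$ is computable and independent of $C_1$. Put $\psi=\chi\xi_k$ and form the
product of primitive $L$-functions
\[
D(s)=\zeta_{\QQ(i)}(s)L(s,\chi_1)L(s+i\gamma,\psi)L(s+i\gamma,\psi\chi_1).
\]
The coefficient of $-D'/D$ at a power $\mathfrak{n}$ of a prime ideal $\mathfrak{p}$ has
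non-negative real part. Indeed, if $\chi_1$ is unramified at $\mathfrak p$, the coefficient
is $\Lambda(\mathfrak n)(1+\chi_1(\mathfrak n))(1+\psi(\mathfrak n)(\mathrm{N}\mathfrak n)^{-i\gamma})$.
Otherwise at most one of the last three factors of $D$ is unramified at $\mathfrak p$.
Differentiating the Hadamard expansion of $-D'/D$ a total of $2j-1$ times at $s=2$, we
obtain
\[
\Re\sum_{\text{zeros }\omega}(2-\omega)^{-2j}\leq\Re\sum_{\text{poles }\omega}(2-\omega)^{-2j}
\qquad(j\geq1).
\]
Here the sums run over all zeros, trivial or not, and all poles of the four factors.

Pair the pole $1$ with the zero $\beta_1$ of the second factor. If $\psi\in\{1,\chi_1\}$,
the last two factors have one further pole $1-i\gamma$, which we pair with their zero
$\beta_1-i\gamma$. The two terms of a pair differ by at most $2j(1-\beta_1)$. Let
$y_1,y_2,\dots$ be the values of $(2-\omega)^{-2}$ at the unpaired zeros, the largest in
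modulus first. Then
\[
\Re\sum_ny_n^j\leq4j(1-\beta_1)\qquad(j\geq1).
\]
The zero $\beta$ of the third factor is unpaired, so
$|y_1|\geq(2-\beta)^{-2}\geq e^{-2(1-\beta)}\geq e^{-2}$. Counting zeros in unit intervals
gives $\sum_n|y_n|\ll\log Q$. By Lemma \ref{powersum} there is a $j\ll\log Q$ with
$e^{-2j(1-\beta)}\leq32j(1-\beta_1)$, which proves \eqref{repulsion}.

We may enlarge $C_1$ so that $C_1\geq2C_3$. Since $e^{-1/2}>1/2$, \eqref{repulsion} then
shows that at most one member is exceptional. Lemma \ref{zeroinputs}(iii) and partial
summation give $\sum_{\Zs}e^{-2C_2x}\leq2C_2$. Choose $C_0\geq10$ so large that
\[
e^{-C_0x}\leq\frac{1}{8C_2C_3}\,e^{-C_3x}e^{-2C_2x}\qquad\text{for all }x\geq1/C_1.
\]
If no member is exceptional, this gives $\kappa\geq3/4$. Otherwise \eqref{repulsion} shows
that the non-exceptional members contribute at most $x_1/4$, so
$\kappa\geq1-e^{-x_1}-x_1/4\geq x_1/4$. Now apply Lemma \ref{zeroinputs}(ii).
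\end{proof}

\subsection{Character sums}\label{charsec}
For a function on $\ZZ[i]$ that is periodic modulo an integer $P\geq1$, let $\EE$ denote its
mean over $(\ZZ[i]/P\ZZ[i])^\times$. This does not depend on the choice of $P$. For
$b\geq1$ put
\[
A_\chi(q)=A_\chi(q;b):=\EE\,\overline{\chi}(z)c_q(\Re z-b),
\]
\[
\Sing_Q(b,\chi):=\sum_{q\leq Q}A_\chi(q),\qquad
\Sing(b,\chi):=\sum_{q\geq1}A_\chi(q),\qquad\Sing(b):=\Sing(b,1).
\]
On the units modulo $q$, the function $c_q(\Re z-b)$ is a combination of characters whose
conductors divide $q$. Hence $A_\chi(q)=0$ unless $q_\chi\mid q$.

\begin{lemma}\label{singular}
The series $\Sing(b,\chi)$ converges absolutely, and for $1\leq b\leq Y$
\[
|\Sing(b,\chi)|\leq\Sing(b),\qquad\Sing(b)\gg1/\log Y.
\]
If $q_\chi\leq Q$, then
\[
\sum_{1\leq b\leq Y}|\Sing(b,\chi)-\Sing_Q(b,\chi)|\ll Y^{1+\eps}Q^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $r=q_\chi$ and $q=rd$. Suppose that $p\mid d$ and $p^2\mid q$. The translations
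$z\mapsto z+jq/p$, $j\in\ZZ$, preserve both $\chi$ and the set of units modulo $q$, and
$\sum_{j\,(p)}c_q(n+jq/p)=0$. So $A_\chi(q)=0$. In the remaining case $d$ is square-free and
coprime to $r$, and the Chinese remainder theorem gives
\begin{equation}\label{factor}
A_\chi(rd)=A_\chi(r)\prod_{p\mid d}A_1(p).
\end{equation}

We have $1+A_1(p)=p(p-\nu)/\Phi(p)$, where $\Phi(p)=(p-1)(p-\chi_4(p))$ and $\nu$ is the
number of roots $a$ of $a^2+b^2$ modulo $p$. Therefore
\[
A_1(p)=-\frac{\chi_4(p)}{\Phi(p)}\quad(p\nmid b),\qquad
A_1(p)=\frac{\chi_4(p)}{p-\chi_4(p)}\quad(p\mid b).
\]
It follows that
\begin{equation}\label{rankin}
\sum_{d\geq 1}d^{1/2}|A_1(d)|=\prod_p\big(1+p^{1/2}|A_1(p)|\big)\ll\tau(b),
\end{equation}
which gives absolute convergence, and that
$\Sing(b)=\prod_p(1+A_1(p))\gg\varphi(b)/b\gg1/\log Y$.

The identity $\sum_{q\mid r}c_q(n)=r\mathbf 1_{r\mid n}$ shows that
\[
|A_\chi(r)|=\Big|\sum_{q\mid r}A_\chi(q)\Big|
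=r\,\big|\EE\,\overline\chi(z)\mathbf 1_{\Re z\equiv b\,(r)}\big|
\leq r\,\EE\,\mathbf 1_{\Re z\equiv b\,(r)}=\prod_{p\mid r}(1+A_1(p)).
\]
By \eqref{factor} we have $\Sing(b,\chi)=A_\chi(r)\prod_{p\nmid r}(1+A_1(p))$, so
$|\Sing(b,\chi)|\leq\Sing(b)$.

For the last claim, \eqref{factor} and \eqref{rankin} give
\begin{equation}\label{tail}
|\Sing(b,\chi)-\Sing_Q(b,\chi)|\ll|A_\chi(r;b)|\,(r/Q)^{1/2}\tau(b).
\end{equation}
Let $\mathcal G(u)=\EE\,\overline\chi(z)e(\Re(uz)/r)$ for $u\in\ZZ[i]/r\ZZ[i]$. By
Parseval's identity $\sum_u|\mathcal G(u)|^2=r^2/\Phi(r)$. Since $|\mathcal G|$ is constant
on the $\Phi(r)$ units, it is at most $r/\Phi(r)$ there. Parseval's identity in $b$ now
gives
\[
\frac1r\sum_{b\,(r)}|A_\chi(r;b)|^2=\sum_{a\in(\ZZ/r\ZZ)^\times}|\mathcal G(a)|^2
\leq\frac{r^3}{\Phi(r)^2}\ll r^{-1+\eps}.
\]
Hence $\sum_{1\leq b\leq Y}|A_\chi(r;b)|\ll Y^{1+\eps}r^{-1/2}$, and we conclude by
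\eqref{tail} and the divisor bound.
\end{proof}

\section{Set-up and statement of the explicit formula}\label{setup}
With $C_0$ as in Lemma \ref{zerosum}, we fix
\[
Y:=X^{1/2},\qquad Q:=Y^{1/C_0}\leq Y^{1/10},\qquad h:=Y/Q^2,\qquad\delta:=\frac1{20C_0}.
\]
Let $W:\CC\to[0,1]$ be smooth, radial, supported on $1/4\leq|z|\leq1$, and equal to $1$ on
$1/2\leq|z|\leq1-\eta/2$. We count primes on the line $\Re z=b$ by
\[
R(b):=\sum_{\Re z=b}\Lambda(z)W(z/Y).
\]
Let $F\geq0$ be smooth, even, supported on $[-1,1]$, and of integral $1$. Put
\[
f_b(z):=W\Big(\frac zY\Big)\frac1hF\Big(\frac{\Re z-b}{h}\Big),\qquad
I_b(s,k):=\int_\CC f_b(z)\xi_{-k}(z)|z|^{2s-2}\,d^2z,
\]
where $d^2z$ is Lebesgue measure, and write $I_b:=I_b(1,0)$. Since $f_b\geq0$ and
$|z|^2\geq Y$ on its support, we have
\begin{equation}\label{Ibound}
|I_b(\rho,k)|\leq Y^{\beta-1}I_b,\qquad I_b\leq2Y,\qquad
\sum_{(\chi,k,\rho)\in\Zs}Y^{\beta-1}=1-\kappa<1,
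\end{equation}
the last by Lemma \ref{zerosum}.

\begin{theorem}[Explicit formula for almost all $b$]\label{explicit}
Define
\begin{equation}\label{model}
R^\ast(b):=\frac4\pi\Big(\Sing(b)I_b-\sum_{(\chi,k,\rho)\in\Zs}\Sing(b,\chi)I_b(\rho,k)\Big).
\end{equation}
Then
\[
\sum_{1\leq b\leq Y}|R(b)-R^\ast(b)|\ll Y^{2+\eps}Q^{-1/2}.
\]
\end{theorem}

\section{Type I information}\label{typeIsec}
\begin{prop}\label{typeI}
Let $G$ be a fixed smooth radial function supported on $1/4\leq|z|\leq1$. Let
$1\leq M\leq Y^{7/10}$, $|\alpha_w|\leq1$, and
\[
S_{I}(\theta):=\sum_{|w|\sim M}\alpha_w\sum_zG(wz/Y)e(\theta\Re wz).
\]
Then $\int_\m|S_I(\theta)|^2\,d\theta\ll Y^{3+\eps}/Q^2$.
\end{prop}

\begin{proof}
Put $N=Y/|w|$ and $L=2MY^\eps$. By Poisson summation the inner sum equals
$N^2\sum_{v}\widehat G(N(v-\theta\overline w))$. This is always $O(Y^2/M^2)$, and it is
$O(Y^{-10})$ unless $\|\theta w\|\leq L/Y$. When that inequality holds, each coordinate of
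$w$ is either $0$ or one of the $n=n(\theta,L)$ integers counted in Lemma \ref{lattice}.
This leaves at most $(n+1)^2-1\leq3n^2$ values of $w\neq0$. Hence
\[
S_I(\theta)\ll\frac{Y^2}{M^2}\Big(\frac L{H(\theta)}+\frac{L^2}Y\Big)^2+1
\ll Y^{4\eps}\Big(\frac{Y^2}{H(\theta)^2}+M^2\Big).
\]
The set where $H(\theta)\leq J$ has measure at most $\sum_{q\leq J}2J/Y\leq2J^2/Y$. A dyadic
decomposition therefore gives $\int_\m H(\theta)^{-4}\,d\theta\ll1/(Q^2Y)$. The claim
follows since $M^4\leq Y^{14/5}\leq Y^3/Q^2$.
\end{proof}

\section{Type II information}\label{typeIIsec}
\begin{prop}\label{typeII}
Let $Y^{1/10}\leq M\leq Y^{2/5}$, $|\alpha_w|\leq1$, $|\beta_z|\leq1$, and
\[
S_{II}(\theta):=\sum_{|w|\sim M}\sum_z\alpha_w\beta_zW(wz/Y)e(\theta\Re wz).
\]
Then $\int_\m|S_{II}(\theta)|^2\,d\theta\ll Y^{3}(\log Y)/Q$.
\end{prop}

\begin{proof}
Put $N=Y/M$. We may restrict the sum to $0<|z|\leq N$. By Fourier inversion in $\log|u|$ we
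have $W(u)=\int_\RR\widetilde W(t)|u|^{it}\,dt$ with $\widetilde W$ integrable. Absorbing
$|w|^{it}$ and $|z|^{it}$ into the coefficients, we may therefore omit the factor
$W(wz/Y)$.

Fix a Schwartz function $\Psi\geq0$ on $\CC$ such that $\Psi\geq1$ on the unit disc and
$\widehat\Psi$ is supported in the unit disc. By Poisson summation,
\[
\sum_z\Psi(z/N)e(\Re uz)\ll N^2\mathbf 1_{\|u\|\leq1/N}\qquad(u\in\CC).
\]
Let $g$ be supported on $\m$ with $\int|g|^2=1$. By Cauchy--Schwarz in $z$,
\begin{align*}
\Big|\int gS_{II}\Big|^2
&\ll N^2\sum_z\Psi(z/N)\Big|\sum_{|w|\sim M}\alpha_w\int g(\theta)e(\theta\Re wz)\,d\theta\Big|^2\\
&\ll N^4\sum_{|w_1|,|w_2|\sim M}\iint|g(\theta_1)g(\theta_2)|\,
\mathbf 1_{\|\theta_1w_1-\theta_2w_2\|\leq1/N}\,d\theta_1\,d\theta_2.
\end{align*}
We use $2|g(\theta_1)g(\theta_2)|\leq|g(\theta_1)|^2+|g(\theta_2)|^2$ and symmetry, and take
the supremum over $g$. This gives
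\begin{equation}\label{schur}
\int_\m|S_{II}|^2\ll N^4\sup_{\theta\in\m}\sum_{|w_1|,|w_2|\sim M}
\operatorname{meas}E(\theta,w_1,w_2),
\end{equation}
where
\[
E=E(\theta,w_1,w_2):=\{\theta'\in\RR/\ZZ:\ \|\theta w_1-\theta'w_2\|\leq1/N\}.
\]
Fix $\theta\in\m$. Write $w_2=dv$, where $1\leq d<2M$ is an integer and $v$ has coprime
coordinates. For each $d$ there are $O(M^2/d^2)$ choices of $v$, and $|v|\sim M/d$.

\emph{Each set $E$ has measure $O(d/Y)$.} If $\theta',\theta''\in E$ and
$t=d(\theta'-\theta'')$, then $|tv-u|\leq2/N$ for some $u\in\ZZ[i]$. The integer
$\Im(\overline vu)$ has modulus at most $2|v|/N\leq4M^2/Y<1$, so it vanishes. Thus
$u\in\ZZ v$, and $\|t\|\leq2/(N|v|)\leq2d/Y$. The claim follows because multiplication by
$d$ preserves the measure on $\RR/\ZZ$.

\emph{Few $w_1$ give a non-empty $E$.} Suppose that $|\theta w_1-\theta'dv-u|\leq1/N$ with
$u\in\ZZ[i]$. Multiplying by $\overline v$ and taking imaginary parts eliminates $\theta'$.
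We find that the integer $\Delta=\Im(\overline vw_1)$ satisfies
\[
|\Delta|\leq L,\qquad\|\theta\Delta\|\leq|v|/N\leq L/Y,\qquad\text{where }L:=4M^2/d.
\]
By Lemma \ref{lattice} there are $O(1+L/Q+L^2/Y)$ such $\Delta$. Given $v$, each $\Delta$
determines $w_1$ modulo $\ZZ v$, and so arises from $O(d)$ values of $w_1$.

Combining these counts, the right side of \eqref{schur} is
\[
\ll N^4\sum_{d<2M}\frac{M^2}{d^2}\cdot\frac dY\cdot d\,\Big(1+\frac{M^2}{dQ}+\frac{M^4}{d^2Y}\Big)
\ll Y^3\Big(\frac1M+\frac{\log Y}Q+\frac{M^2}Y\Big)\ll\frac{Y^3\log Y}{Q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{explicit}}\label{explicitsec}
\subsection{The minor arcs}
Let
\[
S(\theta):=\sum_{b\in\ZZ}R(b)e(b\theta)=\sum_z\Lambda(z)W(z/Y)e(\theta\Re z).
\]
Put $U=Y^{1/10}$, $V=Y^{3/5}$ and $\ell(z)=\log|z|^2$. Let $\ast$ denote Dirichlet
convolution over ideals, and let a subscript restrict the size of $|z|$. Vaughan's identity
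(see \cite[Section 13.4]{IK}), which follows from $1\ast\Lambda=\ell$ and M\"obius
inversion, reads
\[
\Lambda=\Lambda_{\leq V}+\mu_{\leq U}\ast\ell-(\mu_{\leq U}\ast\Lambda_{\leq V})\ast1
+\mu_{>U}\ast(\Lambda_{>V}\ast1).
\]
The first term vanishes on the support of $W(z/Y)$. The two functions in brackets are at
most $\ell\ll\log Y$ in modulus. Write the contribution of each remaining term to
$S(\theta)$ as $1/4$ times a sum over pairs $w,z\in\ZZ[i]$, where $w$ belongs to the first
factor, and split $|w|$ dyadically.

In the second and third terms $|w|\leq UV=Y^{7/10}$. Since
$\ell(z)=\ell(wz/Y)+\ell(Y/w)$, Proposition \ref{typeI} applies with $G=W$ or $G=W\ell$. In
the fourth term $Y^{1/10}<|w|\leq Y/V=Y^{2/5}$, so Proposition \ref{typeII} applies. We
conclude that
\begin{equation}\label{minor}
\int_\m|S(\theta)|^2\,d\theta\ll Y^{3+\eps}/Q.
\end{equation}

\subsection{Restricting to the major arcs}
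Define the even kernel $K(n):=h^{-1}F(n/h)\sum_{q\leq Q}c_q(n)$, and put
\begin{equation}\label{sharp}
R^\sharp(b):=\sum_nR(n)K(n-b)=\sum_z\Lambda(z)f_b(z)\sum_{q\leq Q}c_q(\Re z-b).
\end{equation}
By Poisson summation,
\[
\mathcal K(\theta):=\sum_nK(n)e(n\theta)=\sum_{y}\widehat F(h(y-\theta)),
\]
where $y$ runs over all rationals with denominator at most $Q$. These are
$Q^{-2}$-separated, so the terms other than the one nearest to $\theta$ contribute
$O((Q^2/h)^2)=O(1/Q)$. In particular $\mathcal K\ll1$. If $\theta\notin\m$, the nearest $y$
has $h|y-\theta|\leq hQ/Y=1/Q$, so $\mathcal K(\theta)=1+O(1/Q)$. Parseval's identity,
\eqref{minor} and the trivial bound $\sum_bR(b)^2\ll Y^{3+\eps}$ give
\[
\sum_b|R(b)-R^\sharp(b)|^2=\int_0^1|S(\theta)|^2|1-\mathcal K(\theta)|^2\,d\theta\ll Y^{3+\eps}/Q.
\]
By Cauchy--Schwarz,
\begin{equation}\label{RRsharp}
\sum_{1\leq b\leq Y}|R(b)-R^\sharp(b)|\ll Y^{2+\eps}Q^{-1/2}.
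\end{equation}

\subsection{The major arcs}
For $z$ coprime to $Q!$, Fourier inversion on the units modulo $Q!$ gives
\[
\sum_{q\leq Q}c_q(\Re z-b)=\sum_{q_\chi\leq Q}\Sing_Q(b,\chi)\chi(z).
\]
There are at most $Q^3$ characters on the right, and $|\Sing_Q(b,\chi)|\leq Q^2$. Only
$O(Q\log Y)$ of the prime powers $z$ in \eqref{sharp} fail to be coprime to $Q!$, and each
has $\Lambda(z)f_b(z)\ll(\log Y)/h$. Hence
\begin{equation}\label{characters}
R^\sharp(b)=\sum_{q_\chi\leq Q}\Sing_Q(b,\chi)\sum_z\Lambda(z)\chi(z)f_b(z)+O(Q^5).
\end{equation}

In the coordinates $\log|z|$ and $\arg z$, each differentiation of $f_b$ costs a factor
$O(Y/h)=O(Q^2)$. Integrating by parts, we get for $-1\leq\sigma\leq2$ and any $A>0$
\begin{equation}\label{decay}
I_b(\sigma+it,k)\ll_A\frac{Y^{2\sigma}}{h}\Big(1+\frac{|k|+|t|}{Q^2}\Big)^{-A}.
\end{equation}
Fourier inversion in the same coordinates gives
\[
f_b(z)=\frac1\pi\sum_{k\in\ZZ}\xi_k(z)\,\frac1{2\pi i}\int_{(2)}I_b(s,k)|z|^{-2s}\,ds.
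\]
When we sum over the four associates of $z$, only the $k$ with $\chi(i)i^k=1$ survive. So
\[
\sum_z\Lambda(z)\chi(z)f_b(z)=\frac4\pi\sum_{k:\,\chi(i)i^k=1}\frac1{2\pi i}
\int_{(2)}-\frac{L'}L(s,\chi\xi_k)\,I_b(s,k)\,ds.
\]
Move the contour to $\Re s=-1/4$, using \eqref{decay} and the bounds recalled in Section
\ref{zerosec}. The new integrals and a possible trivial zero at $s=0$ contribute
$O(h^{-1}Q^4\log Y)=O(1)$ in total. The non-trivial zeros with $\max(|k|,|\gamma|)>Q^3$ also
contribute $O(1)$ if $A$ is large enough, since $Q$ is a fixed power of $Y$. Thus
\[
\sum_z\Lambda(z)\chi(z)f_b(z)=\frac4\pi\Big(\mathbf 1_{\chi=1}I_b
-\sum_{k,\rho:\ (\chi,k,\rho)\in\Zs}I_b(\rho,k)\Big)+O(1).
\]

Inserting this into \eqref{characters}, we see that $R^\sharp(b)$ equals the right side of
\eqref{model} with $\Sing_Q$ in place of $\Sing$, up to $O(Q^5)$. By \eqref{Ibound} and
Lemma \ref{singular},
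\[
\sum_{1\leq b\leq Y}|R^\sharp(b)-R^\ast(b)|
\ll YQ^5+Y\Big(1+\sum_{\Zs}Y^{\beta-1}\Big)Y^{1+\eps}Q^{-1/2}\ll Y^{2+\eps}Q^{-1/2}.
\]
Together with \eqref{RRsharp} this proves Theorem \ref{explicit}. \qed

\section{Proof of Theorem \ref{almostall}}\label{finalsec}
Let $R_0(b)$ be the part of $R(b)$ in which $|z|^2$ is prime. In the other terms $|z|^2$ is
a higher prime power not exceeding $Y^2$. There are $O(Y)$ of these, and each comes from at
most eight $z$ with $\Lambda(z)\neq0$. So Theorem \ref{explicit} holds with $R_0$ in place
of $R$. By Markov's inequality,
\begin{equation}\label{good}
|R_0(b)-R^\ast(b)|\leq YQ^{-1/4}
\end{equation}
for all but $O(Y^{1+\eps}Q^{-1/4})$ integers $1\leq b\leq Y$. For large $X$ the number of
exceptions is at most $YQ^{-1/5}=X^{1/2-2\delta}$.

Let $1\leq b\leq(1-\eta)Y$ satisfy \eqref{good}. For large $X$, every vertical line within
distance $h$ of $b$ crosses the annulus $1-3\eta/4\leq|z|/Y\leq1-\eta/2$, on which
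$W(z/Y)=1$. Hence $I_b\geq\eta Y/4$. By Lemma \ref{singular} and \eqref{Ibound},
\[
|R^\ast(b)|\geq\Sing(b)I_b\Big(1-\sum_{\Zs}Y^{\beta-1}\Big)\geq\frac\eta4\,\kappa\,\Sing(b)\,Y.
\]
By Lemmas \ref{zerosum} and \ref{singular}, the right side exceeds $2YQ^{-1/4}$ for large
$X$. So \eqref{good} gives $R_0(b)\geq\eta\kappa\Sing(b)Y/8$. Each pair $b\pm ia$
contributes at most $2\log X$ to $R_0(b)$. Therefore, for $X$ large in terms of $\eta$,
\begin{equation}\label{final}
|\{a\geq1:\ a^2+b^2\leq X,\ a^2+b^2\text{ prime}\}|
\geq\frac{\eta\,\kappa\,\Sing(b)\,X^{1/2}}{16\log X}\geq\frac{\kappa X^{1/2}}{(\log X)^3}.
\end{equation}
This is $\gg_\eps X^{1/2-\eps}$ by Lemma \ref{zerosum}. \qed

\begin{remark}
A recent preprint of Banks \cite{Banks}, which extends an argument of OpenAI and Kerr,
excludes Siegel zeros for the quadratic characters of any fixed number field. It credits
the same result, obtained independently, to Frei and Kai. We have not used it. Applied to
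$\QQ(i)$ it gives $x_1\gg1$ in the proof of Lemma \ref{zerosum}, and so $\kappa\gg1$. The
first inequality in \eqref{final} is then a lower bound of the conjectured order
$\Sing(b)X^{1/2}/\log X$.
\end{remark}

\end{document}
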